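\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\PMod}{PMod}
\newcommand{\A}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\X}{\mathfrak X}
\newcommand{\xc}{\hat{\mathfrak X}}
\newcommand{\Sub}{\mathfrak S}

\begin{document}

\title[Hierarchical hyperbolicity of multiarc and curve graphs]
{A short proof that multiarc and curve graphs are hierarchically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kopreski's theorem that an admissible multiarc and curve graph is hierarchically hyperbolic with respect to its witnesses, and of the accompanying classification of these graphs up to equivariant quasi-isometry. The uniqueness axiom is checked directly in the given graph, by an induction that makes a sequence of curves constant using mapping classes of bounded displacement. No model graph is constructed, and Vokes' twist-free case is not assumed.
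\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\Sigma$ is a compact, connected, oriented surface of negative Euler characteristic other than a pair of pants, and $G=\PMod(\Sigma)$. An \emph{arc and curve system} is a set of pairwise disjoint isotopy classes of essential simple arcs and curves. We study the following class of graphs, introduced by Kopreski \cite{Kop}.

\begin{definition}
A \emph{multiarc and curve graph} is a simplicial graph $\A$ whose vertex set is a set of arc and curve systems on $\Sigma$. It is \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $\A$ is connected;
\item the action of $G$ on systems restricts to an action on $\A$ by automorphisms; and
\item there is $M\ge0$ such that $i(b,b')\le M$ for all adjacent vertices $b,b'$.
\end{enumerate}
\end{definition}

A \emph{witness} for $\A$ is an essential subsurface, possibly disconnected and without pants components, that every vertex of $\A$ intersects essentially. Annuli are allowed. Write $\X$ for the set of witnesses and $\xc$ for the set of connected witnesses. Our purpose is to reprove the two main theorems of \cite{Kop}.

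\begin{theorem}[Kopreski]\label{thm:hhs}
For every admissible $\A$, the subsurface projections to the curve graphs $\cc W$, $W\in\X$, make $(\A,\X)$ a hierarchically hyperbolic space.
\end{theorem}

\begin{theorem}[Kopreski]\label{thm:class}
Two admissible graphs on $\Sigma$ are $G$-equivariantly quasi-isometric if and only if they have the same connected witnesses.
\end{theorem}

As in \cite{Kop}, a quasi-isometry may be a coarse map, with non-empty sets of uniformly bounded diameter as values.

Both theorems reduce to one statement, Theorem~\ref{thm:key}: mapping classes whose projections to witnesses are bounded move a base vertex of $\A$ a bounded distance. We prove it in Section~\ref{sec:bounded}, using only the basic facts (F1)--(F4) below. Section~\ref{sec:hhs} contains the reduction. There, as in \cite{Kop}, the axioms other than uniqueness are inherited from the mapping class group.

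\subsection{Background}

Curves are always essential and non-peripheral, and isotopies may slide the endpoints of arcs along $\partial\Sigma$. Two curves \emph{cross} if their intersection number is positive, and $\tau_\alpha$ is the Dehn twist about $\alpha$. A surface of genus $g$ with $r$ boundary components has complexity $\xi=3g+r-3$.

A \emph{domain} is an isotopy class of connected essential subsurface $Y$ which either is an annulus about a curve or has $\xi(Y)\ge1$; this includes $\Sigma$. Let $G_Y\le G$ be the group of mapping classes supported in $Y$, and let $\partial Y$ be the set of curves of $\Sigma$ that bound $Y$. If $Y$ is not an annulus, a \emph{curve in $Y$} means a vertex of $\cc Y$. Adjacent vertices are disjoint when $\xi(Y)\ge2$, and meet at most twice when $\xi(Y)=1$.

Let $\Sub$ be the set of non-empty disjoint unions of distinct domains. For disconnected $Y\in\Sub$, the graph $\cc Y$ is the join of the curve graphs of the components, so has diameter at most $2$. For a set $S$ of arcs and curves, $\pi_Y(S)\subset\cc Y$ is the union of the subsurface projections \cite[\S2]{MMII} of its members to the components of $Y$. We say that $S$ \emph{cuts} $Y$ if $\pi_Y(S)\neq\varnothing$; equivalently, some member of $S$ cannot be isotoped off $Y$. Thus $\X$ consists of the elements of $\Sub$ cut by every vertex of $\A$. It is $G$-invariant and closed under enlargement.

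Put $d_Y(S,T)=\diam(\pi_Y(S)\cup\pi_Y(T))$, with $\diam\varnothing=0$. Then $d_{gY}(gS,gT)=d_Y(S,T)$ for $g\in G$, and
\[
d_Y(S,T)\le d_Y(S,R)+d_Y(R,T)\qquad\text{whenever $R$ cuts $Y$.}
\]

\subsubsection{Standard facts}
For the first two facts see \cite{MMI} and \cite[\S2]{MMII}; for the others see \cite[Chs.~1--3]{FM}.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item For each $m$ there is $L(m)$ such that $d_Y(x,y)\le L(m)$ for all $Y\in\Sub$ and all arcs or curves $x,y$ with $i(x,y)\le m$. In particular, for fixed finite sets $S,T$, the number $d_Y(S,T)$ is bounded independently of $Y$.
\item The curve graph of a domain is connected and has infinite diameter. If $A$ is the annulus about $\alpha$ and $\beta$ crosses $\alpha$, then $d_A(\beta,\tau_\alpha^m\beta)\to\infty$ as $|m|\to\infty$.
\item There are finitely many $G$-orbits of arc and curve systems, and finitely many $G_Y$-orbits of curves in a non-annular domain $Y$. If $\xi(Y)=1$, the neighbors of a vertex $\alpha$ of $\cc Y$ form at most two $\langle\tau_\alpha\rangle$-orbits.
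\item The twists about the curves of a pants decomposition generate an abelian subgroup of finite index in its stabilizer.
\end{enumerate}

Fix a complete clean marking \cite[\S2]{MMII}, regarded as a finite set of curves
\[
\mu=\{p_1,\dots,p_\xi,q_1,\dots,q_\xi\},\qquad \xi=\xi(\Sigma).
\]
The $p_j$ form a pants decomposition, and $q_j$ crosses $p_l$ exactly when $l=j$. Hence $\mu$ cuts every element of $\Sub$.

\subsubsection{Earlier work}
Vokes \cite{Vok} proved Theorem~\ref{thm:hhs} for graphs of multicurves without annular witnesses, by comparing each with a model graph that depends only on the witnesses. Kopreski's proof replaces $\A$ by a graph of partial markings, and shows that this is quasi-isometric to a universal such graph. Uniqueness for the universal graph is then obtained by correcting the twisting along paths supplied by \cite[Prop.~3.6]{Vok}. As explained in \cite[\S1.1]{Kop}, the theorem settles two conjectures of Schleimer for admissible graphs. The proof below needs neither these steps nor Vokes' proposition.

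Several of our ingredients have precedents. Lemma~\ref{lem:step} is a one-vertex version of the tightening and footprint arguments of Masur and Minsky \cite[\S4]{MMII}; see also \cite[\S2]{RS}. Uniqueness for the marking graph is proved by induction on complexity in \cite[Prop.~11.2]{BHSII}. The idea of using a vertex that misses a non-witness to control the mapping classes supported there appears in the retraction argument of \cite[\S2.1.1]{Kop}, which is adapted from \cite{Vok}. Our approach also treats $\A$ as a coned-off copy of $G$, in the spirit of \cite{MMI,Mj} and of the factored spaces of \cite[\S2]{BHSas}, where a hierarchical structure is likewise restricted to an upward closed set of indices. We use no theorem about coned-off or factored spaces.

The saving comes from the form of the induction in Proposition~\ref{prop:const}. It concerns one curve at a time, so we never have to build a marking with prescribed projections, or a path in $\A$.

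\subsubsection{Hierarchical hyperbolicity}
We recall \cite[Def.~1.1]{BHSII}, with the constants merged into one constant $E$. A hierarchically hyperbolic structure on a quasi-geodesic space $X$ has an index set with a partial order $\sqsubseteq$ and a symmetric, anti-reflexive relation $\perp$. We write $\sqsubset$ for the strict order, and $U\pitchfork V$ if $U,V$ are neither comparable nor orthogonal. Each index $U$ has an $E$-hyperbolic space $\cc U$ and a projection $\pi_U\colon X\to2^{\cc U}\setminus\{\varnothing\}$. If $U\sqsubset V$ or $U\pitchfork V$, there is a non-empty set $\rho^U_V\subset\cc V$ of diameter at most $E$. If $U\sqsubset V$, there is also a map $\rho^V_U\colon\cc V\to2^{\cc U}$. With $d_U$ again denoting the diameter of a union in $\cc U$, the following must hold for all $x,y\in X$.

\begin{enumerate}[label=\textbf{Ax.~\arabic*:},leftmargin=*]
\item $d_U(x,y)\le E\,d(x,y)+E$, and $\pi_U(X)$ is $E$-quasi-convex.
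\item The index set is empty or has a unique maximal element.
\item Orthogonal indices are incomparable, and $U\sqsubseteq V\perp W$ implies $U\perp W$. If $U\sqsubseteq T$ and $\{V\sqsubseteq T:V\perp U\}$ is non-empty, then this set has an upper bound $T'\sqsubset T$.
\item If $d_V(x,\rho^U_V)>E$, then $d_U(x,\rho^V_U)\le E$ when $U\pitchfork V$, and $d_U(x,\rho^V_U\pi_V(x))\le E$ when $U\sqsubset V$. If $U\sqsubseteq V$, then $d_W(\rho^U_W,\rho^V_W)\le E$ whenever $V\sqsubset W$, or $V\pitchfork W$ and $U\not\perp W$.
\item Chains have at most $E$ elements.
\item Given $W$, let $N=E\,d_W(x,y)+E$. There are at most $N$ indices $T_i\sqsubset W$, each with $d_W(x,\rho^{T_i}_W)\le N$, such that every $T\sqsubset W$ with $d_T(x,y)\ge E$ is nested in some $T_i$.
\item If $U\sqsubset V$, a geodesic of $\cc V$ that avoids the $E$-neighborhood of $\rho^U_V$ has $\rho^V_U$-image of diameter at most $E$.
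\item For pairwise orthogonal $V_j$ and points $z_j\in\pi_{V_j}(X)$, some $z\in X$ satisfies $d_{V_j}(z,z_j)\le E$ for all $j$, and $d_W(z,\rho^{V_j}_W)\le E$ whenever $V_j\sqsubset W$ or $V_j\pitchfork W$.
\item \emph{(Uniqueness.)} $d(x,y)$ is bounded above in terms of $\sup_U d_U(x,y)$.
\end{enumerate}

On $\Sub$, the relations $\sqsubseteq$ and $\perp$ are nesting and disjointness, the sets $\rho^U_V$ are projections of boundaries, and the maps $\rho^V_U$ are subsurface projections.

\begin{theorem}[{\cite[Thm.~11.1]{BHSII}}]\label{thm:mcg}
With these data, a word metric, and the projections $g\mapsto\pi_Y(g\mu)$, the pair $(G,\Sub)$ is a hierarchically hyperbolic space.
\end{theorem}

The theorem is stated there for the marking graph, to which $G$ is quasi-isometric by $g\mapsto g\mu$. We use only its Axioms 1--8, and only in Section~\ref{sec:axioms}.

\section{Mapping classes with bounded witness projections}\label{sec:bounded}

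Fix an admissible graph $\A$, with metric $d$, and a vertex $a$. In this section we prove the following.

\begin{theorem}\label{thm:key}
For every $K$ there is $K'$ such that, if $g,h\in G$ satisfy $d_W(g\mu,h\mu)\le K$ for all $W\in\xc$, then $d(ga,ha)\le K'$.
\end{theorem}

Admissibility enters only through the next lemma.

\begin{lemma}\label{lem:basic}
There is $C\ge0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every vertex of $\A$ lies within $C$ of the orbit $Ga$.
\item For all $W\in\X$, all vertices $b,b'$ and all $g,h\in G$, we have $d_W(b,b')\le C\,d(b,b')+C$ and $d_W(ga,g\mu)\le C$. Consequently
\begin{equation}\label{eq:lip}
d_W(g\mu,h\mu)\le C\,d(ga,ha)+3C.
\end{equation}
\item If a domain $Y$ is not a witness, then $G_Ya$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph is connected and has finitely many orbits of vertices by (F3).

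(ii) Equal or adjacent vertices satisfy $d_W(b,b')\le L(M)$. Every vertex cuts $W$, so we may sum this estimate along a path. Also $d_W(ga,g\mu)=d_{g^{-1}W}(a,\mu)$, which is uniformly bounded by (F1).

(iii) Some vertex $b$ does not cut $Y$, and is therefore fixed by $G_Y$. Hence $d(a,ha)\le2d(a,b)$ for $h\in G_Y$.
\end{proof}

\subsection{Tame sequences}

\begin{definition}
A sequence $(h_n)$ in $G$ is \emph{bounded} if $\sup_n d(a,h_na)<\infty$. A sequence of curves $(\gamma_n)$ is \emph{tame} if $\sup_n\sup_{W\in\xc}d_W(\mu,\gamma_n)<\infty$.
\end{definition}

Since $G$ acts by isometries, the bounded sequences form a group under termwise multiplication. It contains the constant sequences. Moreover, \emph{if $(h_n)$ is bounded and $(\gamma_n)$ is tame, then $(h_n\gamma_n)$ is tame}. This follows from \eqref{eq:lip}, the invariance of $\xc$, and the inequality
\[
d_W(\mu,h_n\gamma_n)\le d_W(\mu,h_n\mu)+d_{h_n^{-1}W}(\mu,\gamma_n).
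\]

\begin{lemma}\label{lem:twist}
If $\beta$ crosses $\alpha$ and $(\tau_\alpha^{m_n}\beta)$ is tame, then $(\tau_\alpha^{m_n})$ is bounded.
\end{lemma}

\begin{proof}
If the annulus about $\alpha$ is a witness, then tameness and (F2) leave finitely many values for $m_n$. If it is not, apply Lemma~\ref{lem:basic}(iii).
\end{proof}

The next lemma lets us take one step in a curve graph without losing tameness. Let $L=L(2)$.

\begin{lemma}\label{lem:step}
Let $\alpha,\gamma$ be curves in a non-annular domain $Y$ with $d_Y(\alpha,\gamma)=k\ge1$. Then $\alpha$ has a neighbor $\beta$ in $\cc Y$ such that $d_Y(\beta,\gamma)=k-1$ and, for every domain $U$ of $\Sigma$,
\[
d_U(\mu,\beta)\le\max\{d_U(\mu,\alpha\cup\partial Y),\,d_U(\mu,\gamma)\}+kL.
\]
\end{lemma}

\begin{proof}
We first find a geodesic $\alpha=c_0,c_1,\dots,c_k=\gamma$ in $\cc Y$ with this property:
\begin{itemize}
\item[$(*)$] a curve $u$ in $Y$ that crosses $c_1$ but not $c_0$ crosses all of $c_1,\dots,c_k$.
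\end{itemize}
Take any geodesic. If $k=1$ there is nothing to prove. If $\xi(Y)=1$, then $(*)$ holds because $u$ must equal $c_0$, which crosses every other curve in $Y$. In the remaining case $c_0$ and $c_2$ cross but do not fill $Y$. Put them in minimal position, and replace $c_1$ by a boundary component of a regular neighborhood of $c_0\cup c_2$ that is essential and non-peripheral in $Y$. The result is again a geodesic. A curve crossing neither $c_0$ nor $c_2$ can be isotoped off this neighborhood, so any $u$ as in $(*)$ crosses $c_2$. It also crosses $c_j$ for $j\ge3$, since otherwise $d_Y(c_0,c_j)\le2$. This proves $(*)$.

Set $\beta=c_1$. The inequality is trivial unless $\beta$ cuts $U$. In that case $\beta$ crosses some curve $u$ in $U$, or the core $u$ of $U$ if $U$ is an annulus. Every curve that crosses $u$ cuts $U$. So if $u$ crosses a curve $x$ of $\alpha\cup\partial Y$, then $d_U(\mu,\beta)\le d_U(\mu,x)+L$, because $i(x,\beta)\le2$. If not, then $u$ is a curve in $Y$ to which $(*)$ applies. Then $c_1,\dots,c_k$ all cut $U$, and $d_U(\mu,\beta)\le d_U(\mu,\gamma)+(k-1)L$.
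\end{proof}

\subsection{Making a tame sequence constant}

\begin{proposition}\label{prop:const}
Let $(\gamma_n)$ be a tame sequence of curves in a non-annular domain $Y$. After passing to a subsequence, there is a bounded sequence $(h_n)$ in $G_Y$ such that $h_n\gamma_n$ is independent of $n$.
\end{proposition}

\begin{proof}
If $Y$ is not a witness, pass to a subsequence lying in one $G_Y$-orbit, by (F3). This suffices, since every sequence in $G_Y$ is bounded by Lemma~\ref{lem:basic}(iii).

If $Y$ is a witness, then $(\gamma_n)$ is bounded in $\cc Y$. After passing to a subsequence, there are a curve $\alpha$ in $Y$ and an integer $k$ with $d_Y(\alpha,\gamma_n)=k$ for all $n$. We induct on the pair $(\xi(Y),k)$, ordered lexicographically. When $k=0$, take $h_n=1$.

Let $k\ge1$, and let $\beta_n$ be the neighbor of $\alpha$ that Lemma~\ref{lem:step} assigns to $\gamma_n$. That lemma shows that $(\beta_n)$ is tame, as $d_U(\mu,\alpha\cup\partial Y)$ is bounded independently of $U$ by (F1). We claim that, along a subsequence, there are a bounded sequence $(s_n)$ in $G_Y$ and a curve $\beta$ with $s_n\beta_n=\beta$.
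\begin{itemize}
\item If $\xi(Y)=1$, then by (F3) we may assume that $\beta_n=\tau_\alpha^{m_n}\beta$ for a fixed neighbor $\beta$ of $\alpha$. By Lemma~\ref{lem:twist} we may take $s_n=\tau_\alpha^{-m_n}$.
\item If $\xi(Y)\ge2$, we may assume that all the $\beta_n$ are curves in one component $Z$ of $Y$ cut along $\alpha$. Since $\xi(Z)<\xi(Y)$ and $G_Z\le G_Y$, the proposition for $Z$ provides $(s_n)$.
\end{itemize}
Now $(s_n\gamma_n)$ is a tame sequence of curves in $Y$, and
\[
d_Y(\beta,s_n\gamma_n)=d_Y(\beta_n,\gamma_n)=k-1.
\]
By induction, along a further subsequence there is a bounded sequence $(t_n)$ in $G_Y$ with $t_ns_n\gamma_n$ constant. Take $h_n=t_ns_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Since $\xc$ is $G$-invariant, it is enough to treat $h=1$. If the theorem fails for some $K$, there is a sequence $(g_n)$ in $G$ such that
\begin{equation}\label{eq:bad}
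d(a,g_na)\to\infty\quad\text{and}\quad(g_nc)\text{ is tame for every }c\in\mu.
\end{equation}
Both conditions persist when we pass to a subsequence or multiply on the left by a bounded sequence. We use these operations to make every $g_n$ fix $p_1,\dots,p_\xi$, one curve at a time.

Let $1\le j\le\xi$, and suppose that every $g_n$ fixes each of $p_1,\dots,p_{j-1}$. After passing to a subsequence, all the $g_np_j$ are curves in one component $Y$ of $\Sigma$ cut along $p_1,\dots,p_{j-1}$. By Proposition~\ref{prop:const} we may assume that $h_ng_np_j$ is constant for a bounded sequence $(h_n)$ in $G_Y$. The $h_n$ fix $p_1,\dots,p_{j-1}$, so $(h_1g_1)^{-1}h_ng_n$ fixes $p_1,\dots,p_j$. Replace $g_n$ by this element.

After $\xi$ steps the $g_n$ stabilize the pants decomposition. By (F4), a subsequence lies in a single left coset of the group generated by the $\tau_{p_j}$. Multiplying by a constant, we may assume that
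\[
g_n=\tau_{p_1}^{m_{1,n}}\cdots\tau_{p_\xi}^{m_{\xi,n}}.
\]
For each $j$ the sequence $g_nq_j=\tau_{p_j}^{m_{j,n}}q_j$ is tame, so each of the $\xi$ factors is bounded by Lemma~\ref{lem:twist}. Hence $(g_n)$ is bounded, contradicting \eqref{eq:bad}.
\end{proof}

\section{Hierarchical hyperbolicity of admissible graphs}\label{sec:hhs}

\subsection{Checking the axioms}\label{sec:axioms}

\begin{proof}[Proof of Theorem~\ref{thm:hhs}]
Restrict the relations, the spaces and the $\rho$'s of Theorem~\ref{thm:mcg} from $\Sub$ to $\X$, and let $E\ge2$ be a constant for $(G,\Sub)$. For each vertex $b$ choose $g_b\in G$ with $d(b,g_ba)\le C$. With $D=C^2+2C$, Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:close}
d_W(b,g_b\mu)\le D\quad\text{and}\quad d_W(ga,g\mu)\le D
\end{equation}
for all $W\in\X$, all vertices $b$ and all $g\in G$.

\emph{Axiom 9.} Suppose that $d_W(b,b')\le K$ for all $W\in\X$. Then $d_W(g_b\mu,g_{b'}\mu)\le K+2D$ for all $W\in\X$. Theorem~\ref{thm:key} bounds $d(g_ba,g_{b'}a)$, and hence $d(b,b')$, in terms of $K$.

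The other axioms pass from $G$ to $\A$ with a larger constant, because \eqref{eq:close} holds and $\X$ is closed under enlargement. Here are the details.

\emph{Axiom 1.} The Lipschitz bound is in Lemma~\ref{lem:basic}(ii). By \eqref{eq:close}, $\pi_W(\A)$ is within Hausdorff distance $D$ of the $E$-quasi-convex set $\pi_W(G\mu)$, so it is uniformly quasi-convex.

\emph{Axioms 2, 3, 5 and 7.} These do not involve points of the space, so we need only check that the indices they produce lie in $\X$. If $\X$ is non-empty, it contains $\Sigma$. The upper bound $T'$ in Axiom 3 contains a witness, so it is a witness.

\emph{Axiom 4.} The last clause does not involve points. Suppose that $d_V(b,\rho^U_V)>2D+2E$, so that $d_V(g_b\mu,\rho^U_V)>E$. If $U\pitchfork V$, the axiom for $g_b$ gives $d_U(b,\rho^V_U)\le D+E$. If $U\sqsubset V$, then every geodesic from $\pi_V(b)$ to $\pi_V(g_b\mu)$ avoids the $E$-neighborhood of $\rho^U_V$, and in particular its vertices cut $U$. By Axiom 7, the union of $\rho^V_U\pi_V(b)$ and $\rho^V_U\pi_V(g_b\mu)$ has diameter at most $2E$. The axiom for $g_b$ now gives $d_U(b,\rho^V_U\pi_V(b))\le D+3E$.

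\emph{Axiom 6.} Given $b,b'$ and $W$, take the $T_i$ provided for $g_b,g_{b'}$ and discard those outside $\X$. No witness is nested in a discarded $T_i$, and by \eqref{eq:close} each distance in the axiom changes by at most $2D$.

\emph{Axiom 8.} Given $z_j\in\pi_{V_j}(b_j)$, choose $z_j'\in\pi_{V_j}(g_{b_j}\mu)$, and let $g\in G$ be provided by the axiom for the $z_j'$. By \eqref{eq:close}, the vertex $ga$ satisfies the required bounds with constant $E+2D$.
\end{proof}

\subsection{The equivariant quasi-isometry type}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $(\A,d)$ and $(\A',d')$ be admissible graphs with the same connected witnesses. Choose base vertices $a,a'$ and a constant $C$ for which Lemma~\ref{lem:basic} holds in both. By \eqref{eq:lip} for $\A$ and Theorem~\ref{thm:key} for $\A'$, there is $R$ such that
\[
d(ga,ha)\le2C+1\quad\Longrightarrow\quad d'(ga',ha')\le R.
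\]
For arbitrary $g,h\in G$, replace each interior vertex of a geodesic from $ga$ to $ha$ by a point of $Ga$ within distance $C$. Consecutive points are then at most $2C+1$ apart, so
\[
d'(ga',ha')\le R\,d(ga,ha)+R.
\]
After increasing $R$, the same holds with the graphs exchanged. Both orbits are $C$-dense, so the equivariant coarse map
\[
b\longmapsto\{ga':g\in G,\ d(b,ga)\le C\}
\]
is a quasi-isometry $\A\to\A'$.

For the converse, note that an equivariant (or coarsely equivariant) quasi-isometry preserves the collection of subgroups with bounded orbits. So it suffices to show that a domain $Y$ is a witness exactly when $G_Ya$ is unbounded. One direction is Lemma~\ref{lem:basic}(iii). For the other, (F2) and (F3) show that $d_Y(\mu,h\mu)$ is unbounded as $h$ ranges over $G_Y$. If $Y$ is a witness, then $G_Ya$ is unbounded by \eqref{eq:lip}.
\end{proof}

\begin{thebibliography}{BHS19}

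\bibitem[BHS17]{BHSas}
Jason Behrstock, Mark~F. Hagen, and Alessandro Sisto, \emph{Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups}, Proc. London Math. Soc. \textbf{114} (2017), 890--926.

\bibitem[BHS19]{BHSII}
Jason Behrstock, Mark~F. Hagen, and Alessandro Sisto, \emph{Hierarchically hyperbolic spaces II: Combination theorems and the distance formula}, Pacific J. Math. \textbf{299} (2019), 257--338.

\bibitem[FM12]{FM}
Benson Farb and Dan Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series, vol.~49, Princeton University Press, 2012.

\bibitem[Kop23]{Kop}
Michael~C. Kopreski, \emph{Multiarc and curve graphs are hierarchically hyperbolic}, 2023, arXiv:2311.04356.

\bibitem[Mj09]{Mj}
Mahan Mj, \emph{Mapping class groups and interpolating complexes: rank}, J. Ramanujan Math. Soc. \textbf{24} (2009), arXiv:0706.2740.

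\bibitem[MM99]{MMI}
Howard~A. Masur and Yair~N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MM00]{MMII}
Howard~A. Masur and Yair~N. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem[RS11]{RS}
Kasra Rafi and Saul Schleimer, \emph{Curve complexes are rigid}, Duke Math. J. \textbf{158} (2011), 225--246.

\bibitem[Vok22]{Vok}
Kate~M. Vokes, \emph{Hierarchical hyperbolicity of graphs of multicurves}, Algebr. Geom. Topol. \textbf{22} (2022), 113--151.

\end{thebibliography}

\end{document}
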